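\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Area}{Area}
\def\P{{\mathbf{P}}}
\def\NP{{\mathbf{NP}}}
\def\ZPP{{\mathbf{ZPP}}}
\def\SSP{{\mathbf{SSP}}}
\def\AGP{{\mathbf{AGWP}}}
\def\E{{\mathbb{E}}}

\begin{document}

\title[Subset sum in free products and relatively hyperbolic groups]{Subset sum problem in free products and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every finitely generated group of growth at least $\exp(n^\beta)$, $\beta>0$, the subset sum problem is equivalent to the acyclic graph word problem under zero-error randomized polynomial time reductions. For linear, solvable, and acylindrically hyperbolic groups no randomness is needed. We also reduce the acyclic graph word problem in any relatively hyperbolic group to that in its peripheral subgroups. For the groups above, it follows that the subset sum problem in a free product reduces to the subset sum problems in the factors.
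\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{FNU}, Frenkel, Nikolaev, and Ushakov ask whether a polynomial time solution of the subset sum problem, which was introduced for arbitrary groups in~\cite{MNU}, passes from two groups to their free product. Their main theorem establishes such a transfer, even with amalgamation over a finite subgroup, for the more general acyclic graph word problem (see Section~\ref{sec:prelim} for definitions). To apply it, one has to know more about the factors than the question provides. In the present paper we strengthen that theorem in two directions. We weaken the assumption on the factors to one about the subset sum problem itself. We also replace amalgams over finite subgroups by arbitrary relatively hyperbolic groups and by certain amalgams over infinite subgroups.

The closest subsequent work is due to K\"onig, Lohrey, and Zetzsche. The acyclic graph word problem was placed in small subclasses of $\P$ for virtually nilpotent groups~\cite{KLZ}, hyperbolic groups~\cite{Lohrey}, and graph groups of transitive forests~\cite{LZ2}. In~\cite{LZ1} it is shown that membership of the knapsack problem in $\NP$ is preserved by amalgams and HNN extensions over finite subgroups, and that the subset sum problem in $F_2\times F_2$ is $\NP$-complete. To our knowledge, the only general reductions of the acyclic graph word problem to the subset sum problem are those of~\cite{FNU}, which enlarge the group by a free or direct factor $F_2$.

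There is a real obstacle to staying inside the group. In a direct sum of countably many copies of $\mathbb Z/2$ the subset sum problem is linear algebra~\cite{NU}, while the acyclic graph word problem includes the $\NP$-complete problem of decoding linear codes~\cite{BMT}. A general reduction must therefore make use of finite generation. Ours does so through the fact that the squares generate a subgroup of finite index.

\subsection{Preliminaries}\label{sec:prelim}
From now on all groups are finitely generated, and elements are given by words over $X^{\pm1}$ for a finite generating set $X$. The choice of $X$ has no effect on the complexity of the following problems.

\begin{description}
\item[The subset sum problem $\SSP(G)$] Given $g_1,\ldots,g_m,g\in G$, decide whether $g=g_1^{\varepsilon_1}\cdots g_m^{\varepsilon_m}$ for some $\varepsilon_i\in\{0,1\}$.
\item[The acyclic graph word problem $\AGP(G)$] The input is a finite acyclic directed graph $\Gamma$ with vertices $\alpha,\omega$, each edge carrying a letter of $X^{\pm1}$ or the empty word. Decide whether the label of some path from $\alpha$ to $\omega$ is trivial in $G$.
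\end{description}
Edges labeled by longer words are understood to be subdivided. Both problems for a subgroup reduce to those for the ambient group.

A {\em $\P$-time reduction} is a many-to-one polynomial time reduction, and a {\em Cook reduction} is a deterministic polynomial time oracle algorithm. A {\em $\ZPP$-reduction} is a randomized oracle algorithm that never errs and runs in expected polynomial time. The class $\ZPP$ of problems solvable in this way without an oracle is closed under $\ZPP$-reductions. We use the following results of~\cite[Section~2 and Theorem~4.1]{FNU}.
\begin{itemize}
\item[(F1)] $\SSP(G)$ $\P$-time reduces to $\AGP(G)$.
\item[(F2)] $\AGP(G)\in\P$ if $G$ is virtually nilpotent or hyperbolic.
\item[(F3)] If $C$ is finite, $\AGP(G*_CH)$ Cook reduces to $\AGP(G)$ and $\AGP(H)$.
\end{itemize}

Let $\gamma_G(n)$ be the number of elements of $G$ of length at most $n$. We say that $G$ has {\em fast growth} if $\gamma_G(n)\ge\exp(n^\beta)$ for some $\beta>0$ and all large $n$. This property is independent of $X$ and passes to subgroups of finite index. We say that $G$ satisfies the {\em gap condition} if it is virtually nilpotent or has fast growth. All groups of exponential growth, in particular all non-amenable groups, satisfy this condition, and so do all elementary amenable groups~\cite{Chou}. No group is known to violate it. Grigorchuk's Gap Conjecture, in the form $C^*(\beta)$ for any one $\beta>0$, implies that none does~\cite{Grigorchuk}.

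\subsection{Results and open questions}\label{sub:results}
We are guided by two questions of~\cite{FNU}, whose labels we keep.
\begin{itemize}
\item[Q1.] Does $\SSP(G),\SSP(H)\in\P$ imply $\SSP(G*H)\in\P$?
\item[OQ1.] Can $\AGP(G)$ be $\NP$-hard while $\SSP(G)\in\P$?
\end{itemize}

In Section~\ref{sec:agp} we encode an acyclic graph by an instance of $\SSP(G)$ that depends on auxiliary elements of $G$. In Section~\ref{sec:growth} we choose these elements at random and prove that $\AGP(G)$ $\ZPP$-reduces to $\SSP(G)$ for every group of fast growth (Theorem~\ref{th:random}). No algebraic assumption is made; for instance, $G$ may have finite exponent. As a consequence, the answer to OQ1 is negative for {\em all} groups, unless $\NP=\ZPP$ or satisfiability can be decided in subexponential time for infinitely many input lengths (Corollary~\ref{co:oq1}). In Section~\ref{sec:explicit} we obtain deterministic reductions for linear, virtually solvable, and acylindrically hyperbolic groups.

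In Section~\ref{sec:products} we extend (F3), with no condition on the subgroups $H_i$, to groups hyperbolic relative to $H_1,\ldots,H_r$ (Theorem~\ref{th:relhyp}). We also extend it to amalgams and HNN extensions over polynomially distorted virtually nilpotent subgroups (Theorem~\ref{th:hnn}). Together these results give our main Theorem~\ref{th:main}: under the gap condition, $\SSP$ in any such group $\ZPP$-reduces to $\SSP$ in its constituents. Thus Q1 has a positive answer as posed for linear, virtually solvable, and acylindrically hyperbolic groups, and with $\ZPP$ in place of $\P$ for all groups with the gap condition.

As an application, $\SSP$ is in $\P$ for graph groups of chordal graphs. This includes the path on four vertices, for which the knapsack problem is $\NP$-complete and the complexity of $\SSP$ was left open in~\cite{LZ2}.

We do not settle Q1 as posed for arbitrary groups. By our results, a counterexample would either refute the above form of the Gap Conjecture or prove $\P\ne\ZPP$. What remains are the following questions.
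\begin{itemize}
\item[(a)] Does $\AGP(G)$ $\ZPP$-reduce to $\SSP(G)$ without the gap condition?
\item[(b)] Does $\AGP(G)$ Cook reduce to $\SSP(G)$ for every $G$ of fast growth?
\end{itemize}

\section{Encoding acyclic graphs by subset sum instances}\label{sec:agp}

We first rephrase $\SSP$. Let $c_1,d_1,\ldots,c_m,d_m\in G$ and put $C_i=c_1\cdots c_i$. If $z_i=c_i$ for $\varepsilon_i=0$ and $z_i=d_i$ for $\varepsilon_i=1$, then
\[
z_1\cdots z_m=\Bigl(\prod_{i=1}^m (C_{i-1}d_iC_i^{-1})^{\varepsilon_i}\Bigr)C_m.
\]
Hence the question whether $g\in\{c_1,d_1\}\cdots\{c_m,d_m\}$ converts in polynomial time to an instance of $\SSP(G)$ with the same solutions $(\varepsilon_i)$.

Next, let $\Gamma$ be an instance of $\AGP(G)$. We disregard the trivial cases where $\alpha=\omega$ or no path leads from $\alpha$ to $\omega$. Delete the vertices that lie on no such path, split vertices of large out-degree using edges with empty labels, double edges where necessary, and sort the vertices topologically. We may thus assume that the vertices are $\alpha=1,2,\ldots,n=\omega$, that the origin $o(e)$ of each edge is less than its terminus $t(e)$, and that exactly two edges $e_i,e_i'$ leave each vertex $i<n$. Let $u_e$ be the label of $e$. As in~\cite[Section~2]{FNU}, we assign a variable $v_i$ to each vertex and put
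\[
g_e=v_{o(e)}\,u_e\,v_{t(e)}^{-1}.
\]

\begin{lemma}\label{le:path}
Let $E$ be a set of edges with distinct origins, and let $W_E=v_1^{-1}\bigl(\prod_{e\in E}g_e\bigr)v_n$, with the factors ordered by origin. If $E$ is a path from $1$ to $n$, then $W_E$ is freely equal to its label. Otherwise, for some $i$, it is freely equal to a subsequence of its letters in which $v_i^{\pm1}$ occurs exactly once and $v_1,\ldots,v_{i-1}$ do not occur.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, let $P$ be the maximal, possibly empty, path in $E$ that starts at $1$, and let $z$ be its end. Let $i$ be the least among $z$ and the origins of the edges of $E\setminus P$. Then $i<n$. The edges of $E$ with origin less than $i$ form an initial segment of $P$, which has some label $u$ and ends at a vertex $j$ with $i\le j\le z$. So $W_E$ is freely equal to
\[
u\,v_j^{-1}\Bigl(\prod_{e\in E,\ o(e)\ge i}g_e\Bigr)v_n.
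\]
If $i=z$, then $j=i$ and no edge of $E$ leaves $i$. Otherwise $i$ is not on $P$, so $j>i$, and exactly one edge of $E$ leaves $i$. In both cases $v_i^{\pm1}$ occurs once.
\end{proof}

It remains to express the threefold choice between $g_{e_i}$, $g_{e_i'}$, and $1$ by twofold choices. Consider a {\em block} $\{y^{-1},a\}\{1,y\}\{1,yb\}$. Its value depends on a {\em pattern} of three bits as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc|c|cccc}
\text{pattern}&100&010&001&111&000&110&101&011\\ \hline
\text{value}&a&1&b&ay^2b&y^{-1}&ay&ayb&yb
\end{array}
\end{equation}

We use $L\ge1$ blocks for each vertex $i<n$. Introduce variables $y_{ij}$ for $1\le j\le L$, and $p_{ij},q_{ij}$ for $1\le j<L$. Put
\begin{gather*}
p_{i0}=g_{e_i},\qquad q_{i0}=g_{e_i'},\qquad p_{iL}=q_{iL}=1,\\
a_{ij}=p_{i,j-1}p_{ij}^{-1},\qquad b_{ij}=q_{i,j-1}q_{ij}^{-1}.
\end{gather*}
Once the variables receive values in $G$, the question whether
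\begin{equation}\label{eq:instance}
v_1v_n^{-1}\in\prod_{i=1}^{n-1}\prod_{j=1}^{L}\{y_{ij}^{-1},a_{ij}\}\{1,y_{ij}\}\{1,y_{ij}b_{ij}\}
\end{equation}
is an instance of $\SSP(G)$.

A {\em choice} assigns a pattern to each block. It is a {\em solution} if the resulting product equals $v_1v_n^{-1}$. A choice is {\em uniform} if for each $i$ the $L$ blocks of the vertex $i$ have one and the same pattern, taken from $100$, $010$, $001$, $111$. It is {\em proper} if, in addition, $111$ is not used. Under a proper choice the blocks of the vertex $i$ multiply to $g_{e_i}$, $1$, or $g_{e'_i}$. So a proper choice determines a set $E$ as in Lemma~\ref{le:path}, and it is a solution if and only if $W_E=1$. We call it {\em genuine} if $E$ is a path from $1$ to $n$.

By Lemma~\ref{le:path}, for any values of the variables, {\em $\Gamma$ is a positive instance if and only if \eqref{eq:instance} has a genuine solution}. In the next two sections we find values for which there are no other solutions.

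\section{$\AGP$ and $\SSP$ in groups of fast growth}\label{sec:growth}

All random elements below take finitely many values. We call a random element $\xi$ of $G$ {\em $k$-diffuse} if it takes each value with probability at most $2^{-k}$. In that case $a\xi^{\pm1}b$ is also $k$-diffuse whenever the pair $(a,b)$ is independent of $\xi$. This observation disposes of every equation in which some variable occurs exactly once. The difficulty is the pattern $111$, since the square of a diffuse element need not be diffuse (see~\cite{ABGK} for qualitative results on squares of random walks). We show that a long product of suitable squares is diffuse.

Let $G$ have fast growth. The subgroup $G^2$ generated by all squares has finite index, so it is finitely generated and has fast growth. Fix a finite set $U=U^{-1}\subseteq G$ such that $S=\{x^2\mid x\in U\}$ generates $G^2$. Fix also a polynomial $\rho$ with positive integer coefficients such that the ball of radius $\rho(k)$ in $(G^2,S)$ has at least $2\cdot4^k$ elements for all $k\ge1$.

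The group $G$ acts on the real space $\ell^2(G)$ by the isometries $(f\cdot g)(x)=f(xg^{-1})$. Note that
\begin{equation}\label{eq:triangle}
\|f-f\cdot gh\|\le\|f-f\cdot g\|+\|f-f\cdot h\|.
\end{equation}
If $f$ is the distribution of a random element $\eta$ independent of $\xi$, then the distribution of $\eta\xi$ is $\bar f=\E(f\cdot\xi)$. For $0<c\le1$, we call $\xi$ {\em $c$-spreading} if for all $f\in\ell^2(G)$ and $s\in S$
\[
\|f\|^2-\|\bar f\|^2=\E\|f\cdot\xi-\bar f\|^2\ \ge\ c\,\|f-f\cdot s\|^2.
\]

The next lemma is the standard passage from volume growth to return probabilities, due to Varopoulos~\cite{Varopoulos} and Coulhon and Saloff-Coste~\cite{CSC}. We give the proof because we need constants between the steps, and a bound that does not depend on the lengths of the steps.

\begin{lemma}\label{le:walk}
Let $\xi_1,\ldots,\xi_L$ be independent $c$-spreading elements, where $L\ge2k\rho(k)^2/c$. Then $a_0\xi_1a_1\cdots\xi_La_L$ is $k$-diffuse for all $a_0,\ldots,a_L\in G$.
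\end{lemma}
\begin{proof}
Let $f_j$ be the distribution of $a_0\xi_1a_1\cdots\xi_ja_j$. Then $1=\|f_0\|\ge\|f_1\|\ge\ldots$, and it suffices to show that $\|f_L\|\le2^{-k}$. Suppose not, and let $f=f_j$ with $j<L$. The numbers $\langle f,f\cdot g\rangle$, $g\in G$, are non-negative and sum to $1$. So some $g\in G^2$ of $S$-length at most $\rho(k)$ satisfies
\[
\langle f,f\cdot g\rangle\le 4^{-k}/2\le\|f\|^2/2,
\]
that is, $\|f-f\cdot g\|\ge\|f\|$. By~\eqref{eq:triangle}, $\|f-f\cdot s\|\ge\|f\|/\rho(k)$ for some $s\in S$. Therefore $\|f_{j+1}\|^2\le(1-c/\rho(k)^2)\|f_j\|^2$. This yields $\|f_L\|^2\le e^{-2k}<4^{-k}$, a contradiction.
\end{proof}

\begin{lemma}\label{le:squares}
There is a constant $c>0$ such that for every $k$ one can sample, in time polynomial in $k$, a $k$-diffuse element $y$ whose square is $c$-spreading.
\end{lemma}
\begin{proof}
Fix a random element $\xi$ that takes each value in $S\cup\{1\}$ with positive dyadic probability. Since $\|f-f\cdot s\|^2\le2\|f-\bar f\|^2+2\|f\cdot s-\bar f\|^2$, it is $c'$-spreading for some $c'>0$. By Lemma~\ref{le:walk} we can therefore sample independent $k$-diffuse elements $Y,Z$ in polynomial time. For $x\in U$ define $w_i=w_i(x)$ by
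\[
w_1=xY,\quad w_2=Y,\quad w_3=YZ,\quad w_4=Z,\quad w_5=Zx,\quad w_6=x^{-1}YxZx.
\]
Each $w_i$ contains $Y$ or $Z$ exactly once, so it is $k$-diffuse. Both $w_1^2w_2^{-2}w_3^2w_4^{-2}w_5^2$ and $x^2w_6^2$ are freely equal to $xYxZYxZx$. Hence
\begin{equation}\label{eq:identity}
x^2=(w_1^2w_2^{-2})(w_3^2w_4^{-2})(w_5^2w_6^{-2}).
\end{equation}

Independently of $Y,Z$, pick a pair $(i,x)\in\{1,\ldots,6\}\times U$ according to a fixed dyadic distribution that gives each pair probability at least $\pi>0$. Put $y=w_i(x)$. This element is $k$-diffuse. Let $f\in\ell^2(G)$ and $\bar f=\E(f\cdot y^2)$. For each $x\in U$, \eqref{eq:triangle} and~\eqref{eq:identity} give
\[
\|f-f\cdot x^2\|\le\sum_{i=1,3,5}\|f\cdot w_i^2-f\cdot w_{i+1}^2\|\le\sum_{i=1}^6\|f\cdot w_i^2-\bar f\|.
\]
Squaring and averaging over $Y,Z$, we obtain
\[
\|f-f\cdot x^2\|^2\le6\sum_{i=1}^6\E\|f\cdot w_i^2-\bar f\|^2\le\frac6\pi\,\E\|f\cdot y^2-\bar f\|^2.
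\]
So $c=\pi/6$ is as required.
\end{proof}

\begin{theorem}\label{th:random}
Let $G$ be a group of fast growth.
\begin{enumerate}
\item There is a randomized polynomial time algorithm that, given $\tau$ in unary, maps instances of $\AGP(G)$ to instances of $\SSP(G)$. Positive instances always go to positive ones, and a negative instance goes to a negative one with probability at least $1-2^{-\tau}$.
\item $\AGP(G)$ $\ZPP$-reduces to $\SSP(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ be as in Section~\ref{sec:agp}, and let $c$ be given by Lemma~\ref{le:squares}. Since $c$ does not depend on $k$, we may define, in this order,
\[
k_0=2n+\tau+1,\qquad L=\lceil2k_0\rho(k_0)^2/c\rceil,\qquad k=3nL+\tau+1.
\]
Let all the variables in~\eqref{eq:instance} be independent copies of the $k$-diffuse element of Lemma~\ref{le:squares}. This takes polynomial time. We fix a choice that is not genuine and estimate the probability that it is a solution.

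{\em Case 1: some block has a pattern with an even number of ones.} By~\eqref{eq:table}, its variable $y_{ij}$ occurs exactly once in the equation. The probability is at most $2^{-k}$.

{\em Case 2: all patterns have an odd number of ones, but the choice is not uniform.} The middle bit of each pattern is then determined by the other two. So the patterns of some blocks $(i,j)$ and $(i,j+1)$ differ in the first or the third bit, say in the first. By~\eqref{eq:table}, exactly one of $a_{ij}$, $a_{i,j+1}$ occurs in the equation, so $p_{ij}$ occurs exactly once. The probability is at most $2^{-k}$. For the third bit use $q_{ij}$.

{\em Case 3: the choice is proper.} By Lemma~\ref{le:path} the probability is at most $2^{-k}$.

{\em Case 4: the choice is uniform but not proper.} Then all blocks of some vertex $i$ have the pattern $111$. Condition on all variables other than $y_{i1},\ldots,y_{iL}$. The equation takes the form $a_0y_{i1}^2a_1\cdots y_{iL}^2a_L=1$ with constant $a_0,\ldots,a_L$. By Lemma~\ref{le:walk} the probability is at most $2^{-k_0}$.

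There are at most $8^{nL}$ choices in total, and at most $4^n$ of them are uniform. So the probability that \eqref{eq:instance} has a solution that is not genuine is at most
\[
8^{nL}2^{-k}+4^n2^{-k_0}=2^{-\tau}.
\]
This proves~(1).

For~(2), take $\tau=1$ and submit~\eqref{eq:instance} to the oracle. If it has no solution, $\Gamma$ is negative. Otherwise find a solution by fixing the exponents one at a time; each step is again an instance of $\SSP(G)$. If the solution is genuine, $\Gamma$ is positive. If it is not, start again with new random values. The answer is always correct, and the expected number of rounds is at most $2$.
\end{proof}

The next statement makes no assumption on growth.

\begin{corollary}\label{co:oq1}
Suppose that some group $G$ has $\SSP(G)\in\P$ and $\NP$-hard $\AGP(G)$. Then either $\NP=\ZPP$, or there is a deterministic algorithm for satisfiability that, for every $\epsilon>0$ and infinitely many $N$, takes time at most $2^{N^\epsilon}$ on all inputs of length $N$.
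\end{corollary}
\begin{proof}
If $G$ has fast growth, then $\NP=\ZPP$ by Theorem~\ref{th:random}. Suppose it does not. The word problem in $G$ is a special case of $\SSP(G)$, so it is in $\P$. An instance of $\AGP(G)$ of size at most $m$ can thus be solved in time $m^{O(1)}\gamma_G(m)^2$ by listing, for each vertex in turn, the distinct elements read on paths from $\alpha$ to that vertex. Let satisfiability reduce to $\AGP(G)$ in time $N^d$, and put $\beta=\epsilon/(2d)$. There are infinitely many $m$ with $\gamma_G(m)<\exp(m^\beta)$. For $N=\lfloor m^{1/d}\rfloor$ the total running time is at most $N^{O(1)}\exp(2(2N)^{\epsilon/2})$, which is below $2^{N^\epsilon}$ when $N$ is large.
\end{proof}

\section{$\AGP$ and $\SSP$ in linear, solvable, and acylindrically hyperbolic groups}\label{sec:explicit}

In this section we replace random elements by explicit ones. We call a sequence $h_1,\ldots,h_N\in G$ {\em $N$-independent} if for each $i$ neither $h_i$ nor $h_i^2$ is a product of at most $N$ elements of $(X\cup\{h_1,\ldots,h_{i-1}\})^{\pm1}$. We say that $G$ has {\em property}~(I) if words forming an $N$-independent sequence can be computed in time polynomial in $N$. Taking initial segments of longer sequences, we see that this property does not depend on $X$. If a quotient of $G$ has property~(I), then so does $G$.

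\begin{proposition}\label{pr:independent}
If a finite index subgroup $G_0$ of $G$ has property~{\rm(I)}, then $\AGP(G)$ $\P$-time reduces to $\SSP(G)$.
\end{proposition}
\begin{proof}
First, $\AGP(G)$ reduces to $\AGP(G_0)$, as in~\cite{KLZ}. Namely, let $T\ni1$ be a right transversal for $G_0$. Replace each edge $p\to q$ labeled $x$ by the edges $(p,t)\to(q,t')$ labeled $txt'^{-1}$, for all $t,t'\in T$ with $txt'^{-1}\in G_0$, and mark $(\alpha,1)$ and $(\omega,1)$. So we may assume $G=G_0$.

In~\eqref{eq:instance} take $L=1$, and let
\[
v_n,\ v_{n-1},\ \ldots,\ v_1,\ y_{11},\ y_{21},\ \ldots,\ y_{n-1,1}
\]
be the first terms of an $8n$-independent sequence. By~\eqref{eq:table}, the equation given by any choice has at most $8(n-1)+2$ occurrences of generators and variables. Suppose a solution is not proper, and take the largest $i$ for which the value of the $i$th block involves $y_{i1}$. The equation expresses $y_{i1}$ or $y_{i1}^2$ through generators and earlier terms of the sequence, contrary to independence. If a solution is proper but not genuine, Lemma~\ref{le:path} expresses some $v_i$ through generators and $v_{i+1},\ldots,v_n$, which is again impossible. So every solution is genuine.
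\end{proof}

The two tools in the next proof, small congruence quotients and nested commutators, are familiar from the study of residual finiteness growth~\cite{BM1,BM2}.

\begin{lemma}\label{le:linear}
A linear group $G$, over any field, that contains a free subgroup $\langle a,b\rangle$ of rank $2$ has property~{\rm(I)}.
\end{lemma}
\begin{proof}
The matrix entries generate a finite extension of the field of fractions of a ring $\Lambda=\mathbb Z[t_1,\ldots,t_s]$ or $\Lambda=\mathbb F_p[t_1,\ldots,t_s]$. Restricting scalars, we may assume that $G\le GL(d,\Lambda[1/D])$, where $0\ne D\in\Lambda$ clears the denominators of $X^{\pm1}$. A ring homomorphism $\Lambda\to\mathbb F_q$ that does not kill $D$ induces a homomorphism $G\to GL(d,\mathbb F_q)$, which we call a {\em specialization of size $q$}. All specializations of size at most $Q$ can be listed in time polynomial in $Q$. We make two observations.

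(i) {\em There is a constant $\kappa$ such that every $g\ne1$ of length at most $\ell$ survives in a specialization of size at most $\kappa\ell^2$.} Indeed, $D^{\ell+1}(g-1)$ has a non-zero entry $P\in D\Lambda$ of degree $O(\ell)$. In characteristic $p$, it is non-zero at some point of $\mathbb F_q^s$ as soon as $q>\deg P$. In characteristic $0$, its coefficients are $2^{O(\ell)}$, so at some integer point with coordinates in $[0,\deg P]$ it takes a non-zero value of magnitude $2^{O(\ell\log\ell)}$. By Chebyshev's estimate some prime of size $O(\ell\log\ell)$ does not divide this value.

(ii) {\em Given at most $m$ specializations of size at most $Q$, one can find in time polynomial in $m$ and $Q$ a non-trivial element of $\langle a,b\rangle$ of length $O(m^2\log Q)$ that is killed by all of them.} Indeed, under each specialization two distinct positive words in $a,b$ of length $\lfloor d^2\log_2Q\rfloor+1$ have the same image. This gives a short non-trivial element of each kernel. Split these elements into pairs, possibly with one left over, and replace each pair $w,w'$ by a non-trivial commutator $[w,xw'x^{-1}]$ with $x\in\{1,a,b\}$. Such $x$ exists since maximal cyclic subgroups of a free group are malnormal. A round changes a length bound $\ell$ to $4\ell+4$, and after $\lceil\log_2m\rceil$ rounds one element remains.

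Now let $\Phi$ be the set of all specializations of size at most $\kappa N^2$, and let $m=|\Phi|+N$. Take $\ell=O(m^3)$ so large that for $Q=\kappa\ell^2$ the elements in~(ii) have length at most $\ell/2$. We define $h_i$ and specializations $\varphi_i$ of size at most $Q$ for $i=N,N-1,\ldots,1$. By~(ii), find $1\ne h_i\in\langle a,b\rangle$ killed by all of $\Phi$ and by $\varphi_{i+1},\ldots,\varphi_N$. By~(i), find $\varphi_i$ with $\varphi_i(h_i^2)\ne1$.

Suppose that $h_i$ or $h_i^2$ is a product of at most $N$ letters of $X^{\pm1}$ and elements $h_j^{\pm1}$, $j<i$. Let $u$ be obtained from this product by deleting the $h_j^{\pm1}$. All members of $\Phi$ kill $u$, so $u=1$ by~(i). Since $\varphi_i$ kills $h_j$ for $j<i$, we get $\varphi_i(h_i^2)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{le:affine}
A group $G$ of affine maps $z\mapsto\mu z+\nu$ of a field has property~{\rm(I)} unless it is virtually nilpotent.
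\end{lemma}
\begin{proof}
Since $G$ is not virtually abelian, it contains a translation $\sigma\colon z\mapsto z+b$ with $b\ne0$, and a map $t$ whose multiplier $\lambda$ is not a root of unity. The field may be taken finitely generated, so by~\cite[Lemma~4.1]{Tits} it has an absolute value with $|\lambda|\ne1$. Passing to a power of $t$ and moving the origin, we assume that $t(z)=\lambda z$ and $|\lambda|\ge2$. For an integer $M\ge1$ put
\[
h_i=t^{Mi}\sigma t^{1-Mi}\colon\ z\mapsto\lambda z+\lambda^{Mi}b.
\]
Both $|h_i(0)|$ and $|h_i^2(0)|$ are at least $|b||\lambda|^{Mi}$. There is a constant $\kappa\ge1$, independent of $M$ and $i$, such that every map in $(X\cup\{h_1,\ldots,h_{i-1}\})^{\pm1}$ has $|\mu|\le\kappa$ and $|\nu|\le\kappa|\lambda|^{M(i-1)}$. A product $g$ of at most $N$ such maps has $|g(0)|\le N\kappa^N|\lambda|^{M(i-1)}$. So it suffices to take $M=O(N)$ with $2^M|b|>N\kappa^N$.
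\end{proof}

\begin{lemma}\label{le:acyl}
An acylindrically hyperbolic group $G$ has property~{\rm(I)}.
\end{lemma}
\begin{proof}
By~\cite[Theorem~1.2]{Osin2} and~\cite[Theorem~2.24, Corollary~4.27]{DGO}, $G$ contains a subgroup $H\cong F_2\times K$, with $K$ finite, that is hyperbolically embedded with respect to a set $Y\supseteq X^{\pm1}$. Fix a finite generating set $X_H$ of $H$. By~\cite[Lemma~4.11, Theorem~4.24]{DGO} (see also~\cite[Section~2.4]{AMS}), there is a constant $\kappa_0$ such that an isolated $H$-component of a cycle of length $m$ in the Cayley graph of $G$ with respect to $Y\sqcup H$ represents an element of $X_H$-length at most $\kappa_0m$. Here an $H$-component is a maximal subpath labeled by letters of $H$, and it is isolated if no other $H$-component lies in the same left coset of $H$.

Consider a word of length $m\ge2$ over $X^{\pm1}\sqcup H$ that represents $1\ne h\in H$ and has no non-empty proper prefix representing an element of $H$. Closing it up by the edge $h^{-1}$ gives a cycle in which this edge is an isolated component. So $h$ has $X_H$-length at most $\kappa_0(m+1)$.

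Now let $B\subseteq H$, and take a product of at most $N$ elements of $(X\cup B)^{\pm1}$ that lies in $H$. Cut it at all prefixes that lie in $H$. Each piece is a single letter, is trivial, or is covered by the previous paragraph. So the product equals a product of at most $\kappa N$ elements of $(X_H\cup B)^{\pm1}$, where the integer $\kappa\ge1$ does not depend on $B$ or $N$. It follows that the first $N$ terms of a $\kappa N$-independent sequence in $H$ are $N$-independent in $G$. Finally, $H$ maps onto $F_2$, which has property~(I) by Lemma~\ref{le:linear}.
\end{proof}

\begin{theorem}\label{th:explicit}
Suppose that a finite index subgroup of $G$ maps onto an acylindrically hyperbolic group, or onto a linear or solvable group that is not virtually nilpotent. Then $\AGP(G)$ and $\SSP(G)$ $\P$-time reduce to each other.
\end{theorem}
\begin{proof}
A finitely generated linear group contains $F_2$ or is virtually solvable~\cite{Tits}. By a theorem of Groves (see~\cite[Theorem~1.6 and Sections~4,~5]{Breuillard}), a finitely generated solvable group that is not virtually nilpotent has a finite index subgroup that maps to the affine group of a field with image not virtually nilpotent. So Lemmas~\ref{le:linear}--\ref{le:acyl} provide a finite index subgroup of $G$ with property~(I). Apply Proposition~\ref{pr:independent} and~(F1).
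\end{proof}

\section{$\AGP$ and $\SSP$ in relatively hyperbolic groups and amalgamated products}\label{sec:products}

We use Osin's definition of relative hyperbolicity~\cite{Osin1}. Let $G=\langle X\rangle$ be hyperbolic relative to subgroups $H_1,\ldots,H_r$. These subgroups are finitely generated~\cite[Theorem~1.1]{Osin1}. Choose finite generating alphabets $X_1,\ldots,X_r$ for them, disjoint from each other and from $X$, and put
\[
F=F(X)*H_1*\cdots*H_r.
\]
The kernel of $F\to G$ is the normal closure of a finite set $R$ of cyclically reduced words. We take $R$ closed under inversion and cyclic shifts, and let $\ell\ge2$ bound the lengths of its words. For a word $w$ trivial in $G$, let $\Area(w)$ be the least number of conjugates of elements of $R$ whose product equals $w$ in $F$. Relative hyperbolicity provides a constant $\kappa\ge1$ such that
\begin{equation}\label{eq:iso}
\Area(w)\le\kappa m
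\end{equation}
whenever $w$ is a concatenation of $m$ words, each of which is a single letter or a word over a single $X_i^{\pm1}$.

By van Kampen's lemma, $\Area(w)$ is also the least number of $R$-faces in a diagram with boundary label $w$ whose remaining faces are {\em peripheral}, that is, labeled by relations of the groups $H_i$.

\begin{lemma}\label{le:peel}
Let $w$ be a word trivial in $G$. For some $t\ge\Area(w)/(\kappa\ell)$, one can simultaneously insert $t$ words of $R$ into $w$, possibly several at the same position, so that the resulting word $w'$ has $\Area(w')\le\Area(w)-t$.
\end{lemma}
\begin{proof}
Take a diagram $\Delta$ for $w$ with $\Area(w)$ $R$-faces. It is a tree-like union of arcs and closed discs $D$, and $w$ is freely equal to a product of conjugates of the boundary labels $w_D$ of these discs. Let $t_D$ be the number of $R$-faces of $D$ that have a vertex on $\partial D$. Mark all vertices of $\partial D$ that lie on these faces. At most $\ell t_D$ vertices are marked.

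All faces of $D$ around an unmarked vertex of $\partial D$ are peripheral. Consecutive ones share an edge, so they all use the same alphabet $X_i$. Hence both edges of $\partial D$ at this vertex are labeled from $X_i^{\pm1}$. If $t_D>0$, we cut $w_D$ at the marked vertices and get $\Area(w_D)\le\kappa\ell t_D$ from~\eqref{eq:iso}. If $t_D=0$, then $w_D$ is a word over a single $X_i^{\pm1}$. It is trivial in the subgroup $H_i$, so $\Area(w_D)=0$. With $t=\sum_Dt_D$ we obtain
\[
\Area(w)\le\sum_D\Area(w_D)\le\kappa\ell t.
\]

In each of the $t$ faces select one corner at a vertex of $\partial\Delta$. For each vertex that occurs, select also one corner of the exterior region at it, and split the vertex along all its selected corners. This merges the $t$ faces with the exterior region and leaves a connected planar diagram with $\Area(w)-t$ $R$-faces. Its boundary follows $\partial\Delta$, except that at each selected exterior corner it runs once around each face opened there. Its label is the required word $w'$.
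\end{proof}

The algorithm in the next proof, which attaches relators for logarithmically many rounds, is the one used for hyperbolic groups in~\cite[Section~5]{MNU}. Lemma~\ref{le:peel} shows that in the relative case it suffices to attach the finitely many words of $R$.

\begin{theorem}\label{th:relhyp}
Let $G$ be hyperbolic relative to $H_1,\ldots,H_r$. Then $\AGP(G)$ Cook reduces to $\AGP(H_1),\ldots,\AGP(H_r)$.
\end{theorem}
\begin{proof}
By (F2) and (F3), it is enough to reduce $\AGP(G)$ to $\AGP(F)$. Let $\Gamma_0=\Gamma$ have $n$ vertices. Obtain $\Gamma_{j+1}$ from $\Gamma_j$ by attaching at every vertex, for every word of $R$, a new directed cycle that spells this word letter by letter. Each step multiplies the number of vertices by at most $1+\ell|R|$. So for $d=\lfloor\kappa\ell\ln(\kappa n)\rfloor+1$ the graph $\Gamma_d$ has polynomial size. Put $M=(1+\kappa\ell)n$.

We claim that $\Gamma$ is positive if and only if $\Gamma_d$ has a path from $\alpha$ to $\omega$ of length at most $M$ whose label is trivial in $F$. Attaching the cycles does not change the set of elements of $G$ read from $\alpha$ to $\omega$, which gives one direction. Conversely, let a path from $\alpha$ to $\omega$ in $\Gamma$ have a label $w_0$ trivial in $G$. Then $\Area(w_0)\le\kappa n$. Repeated use of Lemma~\ref{le:peel} gives words $w_j$ read from $\alpha$ to $\omega$ in $\Gamma_j$ with
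\[
\Area(w_j)\le\Bigl(1-\frac1{\kappa\ell}\Bigr)^j\kappa n.
\]
Thus $\Area(w_d)=0$, that is, $w_d=1$ in $F$. At most $\kappa n$ relators were inserted altogether, so the path has length at most $M$. This proves the claim.

It remains to unfold $\Gamma_d$. Take the vertices $(p,j)$, where $p$ is a vertex of $\Gamma_d$ and $0\le j\le M$. For each edge $p\to q$ and $j<M$ draw an edge $(p,j)\to(q,j+1)$ with the same label, and add edges $(\omega,j)\to(\omega,j+1)$ with empty labels. With the marked vertices $(\alpha,0)$ and $(\omega,M)$, this is the required instance of $\AGP(F)$.
\end{proof}

An amalgam over a finite subgroup is hyperbolic relative to its factors, so Theorem~\ref{th:relhyp} generalizes~(F3). A second generalization comes from the method of adding shortcuts by which (F3) is proved in~\cite{FNU}. Recall that a subgroup $C$ is {\em polynomially distorted} in $G$ if its own word length is bounded by a polynomial in the word length of $G$.

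\begin{theorem}\label{th:hnn}
Let $G$ be an amalgamated product $H_1*_CH_2$, or an HNN extension of $H_1$ with associated subgroups $C$ and $\varphi(C)$. Suppose that $C$ is finitely generated, virtually nilpotent, and polynomially distorted in $G$. Then $\AGP(G)$ Cook reduces to the problems $\AGP(H_i)$.
\end{theorem}
\begin{proof}
The group $(H_1*_CH_2)*\mathbb Z$ is an HNN extension of $H_1*H_2$ that identifies the two copies of $C$, and $C$ is polynomially distorted in it. So by~(F3) it suffices to treat $G=\langle H_1,t\mid t^{-1}ct=\varphi(c),\ c\in C\rangle$.

Let $\Gamma$ have $n$ vertices and be labeled by $t^{\pm1}$ and the generators of $H_1$. The elements of $C$ of length at most $n$ in $G$ lie in a ball $B$ of $C$ of polynomial radius. Since $C$ has polynomial growth and polynomial time word problem, we can list $B$ in polynomial time. For each $c\in B$ we write $c$ and $\varphi(c)$ in the generators of $H_1$.

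Apply the following rules for all vertices $p,q$ and all $c\in B$, until no new edge appears. Here $u$ stands for a word without $t^{\pm1}$.
\begin{itemize}
\item[--] If a path from $p$ to $q$ reads $t^{-1}ut$ with $u=c$ in $H_1$, add an edge $p\to q$ labeled $\varphi(c)$.
\item[--] If a path from $p$ to $q$ reads $tut^{-1}$ with $u=\varphi(c)$ in $H_1$, add an edge $p\to q$ labeled $c$.
\end{itemize}
At most $2n^2|B|$ edges are added. Each condition is tested by one call to $\AGP(H_1)$ for each pair of edges labeled $t^{\pm1}$. The graph stays acyclic. The label of every path equals in $G$ the label of a path of $\Gamma$ with the same ends, so it represents an element of length at most $n$.

Suppose $\Gamma$ is positive. In the final graph take a path from $\alpha$ to $\omega$ with trivial label and with the fewest letters $t^{\pm1}$. If there is such a letter, Britton's lemma gives a subpath $t^{-1}ut$ with $u=c$, or $tut^{-1}$ with $u=\varphi(c)$, for some $c\in C$. In either case $c$ equals the label of a subpath, so $c\in B$. An added edge then bypasses the subpath, contrary to minimality. Hence $\Gamma$ is positive if and only if the final graph, with all edges labeled $t^{\pm1}$ removed, is a positive instance of $\AGP(H_1)$.
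\end{proof}

Unless $\P=\NP$, neither virtual nilpotence nor polynomial distortion can be omitted. Indeed, $\SSP$ is $\NP$-complete in $F_2\times F_2=(F_2\times\mathbb Z)*_{F_2}(F_2\times\mathbb Z)$ by~\cite{LZ1} and in the Baumslag--Solitar group $BS(1,2)$ by~\cite{MNU}, whereas $\AGP$ is in $\P$ for $F_2\times\mathbb Z$ and $\mathbb Z$ by~\cite{FNU}.

We now return to the subset sum problem.

\begin{theorem}\label{th:main}
Let $G$ and the groups $H_i$ be as in Theorem~\ref{th:relhyp} or Theorem~\ref{th:hnn}.
\begin{enumerate}
\item If every $H_i$ satisfies the gap condition, then $\SSP(G)$ and $\AGP(G)$ $\ZPP$-reduce to the problems $\SSP(H_i)$. In particular, $\SSP(G)\in\ZPP$ if and only if all $\SSP(H_i)\in\ZPP$.
\item If every $H_i$ is linear, virtually solvable, acylindrically hyperbolic, or any other group covered by Theorem~\ref{th:explicit}, then $\SSP(G)$ and $\AGP(G)$ Cook reduce to the problems $\SSP(H_i)$. In particular, $\SSP(G)\in\P$ if and only if all $\SSP(H_i)\in\P$.
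\end{enumerate}
\end{theorem}
\begin{proof}
By (F1) and Theorems~\ref{th:relhyp} and~\ref{th:hnn}, both problems for $G$ Cook reduce to the problems $\AGP(H_i)$. If $H_i$ is virtually nilpotent, then $\AGP(H_i)\in\P$ by~(F2). Otherwise $\AGP(H_i)$ reduces to $\SSP(H_i)$ by Theorem~\ref{th:random} in case~(1), and by Theorem~\ref{th:explicit} in case~(2). The converse implications hold since $H_i\le G$.
\end{proof}

\begin{corollary}
Let $\SSP(G),\SSP(H)\in\P$, and let $C$ be a common finite subgroup of $G$ and $H$. If both groups satisfy the gap condition, then $\SSP(G*_CH)\in\ZPP$. If each of them is linear, virtually solvable, or acylindrically hyperbolic, then $\SSP(G*_CH)\in\P$.
\end{corollary}

\begin{corollary}
$\AGP$ and $\SSP$ are in $\P$ for groups hyperbolic relative to virtually nilpotent subgroups, and for graph groups of chordal graphs.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{th:relhyp}, (F1), and (F2). For the second, recall that a non-empty chordal graph has a vertex $v$ whose neighbors form a clique, say of size $m$. The graph group is then $H*_{\mathbb Z^m}\mathbb Z^{m+1}$, where $H$ is the graph group of the chordal graph obtained by deleting $v$. The amalgamated subgroup is a retract, so it is undistorted. Apply Theorem~\ref{th:hnn} and induction on the number of vertices.
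\end{proof}

\end{document}
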